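\documentclass[12pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]

\title{The Waist Inequality for Radial Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52A40, 53C23; Secondary 60E15}

\keywords{Waist inequality, localization, radial measure, Gaussian measure}

\begin{document}

\begin{abstract}
A radial measure on $\R^n$ has the waist property in codimension $k$ if every continuous map $f:\R^n\to\R^k$ has a fiber whose $t$-neighborhood, for all $t>0$, is at least as heavy as that of a linear subspace of codimension $k$. We show that the uniform measure on the disk has this property and the uniform measure on the three-dimensional ball does not. This answers a question of Akopyan and Karasev. We also give non-Gaussian densities with the waist property for all $1\le k<n$, and prove that for $n-k\ge2$ the property forces Gaussian growth of moments.
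\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a radial measure on $\R^n$, by which we mean a finite non-zero Borel measure invariant under orthogonal transformations. For a closed set $A\subset\R^n$ and $t>0$, put
$$A_t=\{x\in\R^n:\dist(x,A)\le t\}.$$
Let $1\le k<n$ and $L=\R^{n-k}\times\{0\}$. We say that $\mu$ has the \emph{waist property in codimension $k$} if for every continuous map $f:\R^n\to\R^k$ there is $y\in\R^k$ such that
\begin{equation}\label{waist}
\mu\big((f^{-1}(y))_t\big)\ge\mu(L_t)\qquad\mbox{for all }t>0.
\end{equation}
Note that one fiber has to serve for all values of $t$.

Gromov \cite{G} proved that radial Gaussian measures have this property in every codimension, and asked about other measures \cite[Question 3.1.A]{G}. Akopyan and Karasev found several negative answers. For $k\ge2$, no compactly supported radial measure other than a point mass has the waist property \cite[Theorem 3.2]{AK3}. For $k=1$, the uniform measure on the Euclidean ball fails to have it when $n\ge4$; see \cite[Remark 5.7]{AK2} and \cite[\textsection 3]{AK3}. They asked what happens for the disk and for the three-dimensional ball \cite[Question 3.4]{AK3}. On the positive side, they established \eqref{waist} for the uniform measure on a circle in the plane. As far as we know, this and the point mass have been the only non-Gaussian radial examples.

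Here we settle both cases of their question. We also show that in no dimension or codimension does the waist property characterize Gaussian densities, although it imposes Gaussian behavior at infinity once the fibers have dimension at least two.

\begin{theorem}\label{MainThm}
Let $1\le k<n$.
\begin{enumerate}
\item[(a)] The uniform measure on the unit ball of $\R^n$ has the waist property in codimension $k$ if and only if $n=2$.

\item[(b)] There is $\varepsilon_n>0$ such that, for $0\le\varepsilon\le\varepsilon_n$, the measure with density
$$e^{-|x|^2/2}+\varepsilon e^{-2|x|^2}$$
has the waist property in codimension $k$.

\item[(c)] Let $d=n-k\ge2$, and let $\mu$ be a radial measure, not concentrated at the origin, with the waist property in codimension $k$. Then all moments of $\mu$ are finite, and the numbers $s_m>0$ defined by
$$s_m^2=\frac{1}{n+2m-2}\cdot\frac{\int|x|^{2m}\,d\mu}{\int|x|^{2m-2}\,d\mu},\qquad m=1,2,\ldots,$$
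satisfy
$$\frac{s_m}{s_l}\le\frac{\sqrt d+1}{\sqrt d-1}\qquad\mbox{for all }m,l\ge1.$$
\end{enumerate}
\end{theorem}

For a Gaussian measure, every $s_m$ equals the standard deviation of a coordinate. For the density $e^{-|x|^p}$, $p>0$, the number $s_m^2$ is of order $m^{2/p-1}$, so when $n-k\ge2$ this density has the waist property only for $p=2$. For a compactly supported measure, $s_m\to0$. Together with \cite[Theorem 3.2]{AK3}, this shows that non-trivial compactly supported examples exist only in the plane. We do not obtain a description of all radial measures with the waist property.

The limiting case $t\to0$ of \eqref{waist} holds for the ball in all dimensions \cite{AK1}. For the waist of the sphere and of convex bodies, see \cite{G}, \cite{M} and \cite{K}. Parts (a) and (b) are proved by repeated bisection into thin convex pieces, a technique developed in \cite{PW}, \cite{GM} and \cite{LS}, which we use in the form given to it by Gromov.

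\section{Preliminaries}

We write $B(z,t)$ for the closed Euclidean ball with center $z$ and radius $t$, and $\gamma_j$ for the standard Gaussian probability measure on $\R^j$. Put $\Phi_j(t)=\gamma_j(B(0,t))$, with $\Phi_0\equiv1$, and
$$\Phi=\Phi_k,\qquad\Theta=\Phi(1-\Phi).$$
A change of variables gives $\Phi(t)\le\Phi(2t)\le2^k\Phi(t)$. The letters $c$ and $C$ stand for positive constants that depend only on $n$ and $k$ and may change from line to line.

For a Euclidean ball $B\subset\R^n$, let $\mathcal K(B)$ be the space of compact convex subsets of $B$ with non-empty interior, equipped with the Hausdorff metric. We call $P\in\mathcal K(B)$ \emph{$\delta$-thin} if $P\subset A_\delta$ for some $k$-dimensional affine subspace $A$. The $\delta$-thin bodies form a closed subset of $\mathcal K(B)$. The topological ingredient of the proof is Gromov's partition theorem.

\begin{theorem}[{\cite{G}; see \cite[Theorem 2.1]{AK3}}]\label{Partition}
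Let $1\le k<n$, let $F:\mathcal K(B)\to\R^k$ be continuous, and let $\delta>0$. Then $B$ is the union of $\delta$-thin bodies $P_1,\ldots,P_N\in\mathcal K(B)$ with disjoint interiors such that
$$F(P_1)=\dots=F(P_N).$$
\end{theorem}

A \emph{pancake} is a probability measure $\lambda$ on $\R^n$ whose support is a compact convex set of dimension $j\le k$, and whose density with respect to $j$-dimensional Lebesgue measure is the $(n-j)$-th power of a non-negative concave function on this set. For $j=0$ it is a point mass. Suppose that $P_i\in\mathcal K(B)$ is $\delta_i$-thin, $\delta_i\to0$, and the uniform probability measures on $P_i$ converge weakly. Then the limit is a pancake. Indeed, it is supported in a $k$-dimensional affine subspace, weak limits of $1/n$-concave measures are $1/n$-concave, and such measures have densities of the stated form; see \cite{B1}, \cite{B2}.

Two facts about log-concave functions will be used. First, their marginals, and hence their convolutions, are log-concave \cite{P}. Second, if probability measures on $\R^k$ with log-concave densities converge weakly to a measure with a continuous density, then the densities converge uniformly \cite[Proposition 2]{CS}.

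\section{Proof of Theorem \ref{MainThm}}

The argument has seven steps, which we first summarize.

{\bf Step 1.} We establish the following criterion. Let $\mu$ be a radial measure with a log-concave density $\rho$, which is either the indicator of the unit ball or positive and continuous on $\R^n$. For each $t>0$, let $p_t:\supp\mu\to[0,1]$ be a continuous function with
\begin{equation}\label{total}
\int p_t\,d\mu=\mu(L_t).
\end{equation}
Assume that for every pancake $\lambda$ supported in $\supp\mu$ there is a point $z$ such that
\begin{equation}\label{center}
\int\big(\one_{B(z,t)}-p_t\big)\rho\,d\lambda\ge0\qquad\mbox{for all }t>0.
\end{equation}
Then $\mu$ has the waist property in codimension $k$.

This follows the scheme used for the Gaussian measure in \cite{G}, \cite{K} and \cite{AK3}, where $p_t$ is the constant $\Phi(t)$. The difference is that the share required from a piece now depends on its position.

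{\bf Step 2.} We verify the criterion for the disk. The function $p_t$ comes from Archimedes' theorem on the sphere, and $z$ is the midpoint of the support of $\lambda$.

{\bf Step 3.} We choose $p_t$ for the measure in (b). Condition \eqref{center} then says that a gain in the Gaussian estimate outweighs the error caused by the perturbation. We check this for pancakes of dimension less than $k$.

{\bf Step 4.} For a $k$-dimensional pancake, we bound the gain from below in terms of a number $D$ that measures the distance from a translate of $\gamma_k$. The bound requires the density to stay large near its maximum point.

{\bf Step 5.} If $D$ is small, we show that the error is at most a constant times the gain.

{\bf Step 6.} If $D$ is not small, we apply Step 4 to a smoothed measure and carry the resulting point back by the heat flow. This completes (b).

{\bf Step 7.} We prove (c) by testing \eqref{waist} on maps whose fibers are spheres or nearly flat cones, and deduce the negative part of (a).

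\bigskip

The details are as follows.

\bigskip

{\bf Step 1.} Fix a ball $B\subset\supp\mu$ centered at the origin, a finite set $T\subset(0,\infty)$, and $\eta>0$. Call $z\in\R^n$ \emph{good} for $P\in\mathcal K(B)$ if
\begin{equation}\label{good}
\mu\big(P\cap B(z,t+\eta)\big)>\int_P(p_t-\eta)\,d\mu\qquad\mbox{for all }t\in T.
\end{equation}
The left-hand side is log-concave in $z$, so the good points for $P$ form a convex set. Both sides are continuous in $P$, so the set $\mathcal U_z$ of bodies for which $z$ is good is open in $\mathcal K(B)$.

We claim that there is $\delta>0$ such that every $\delta$-thin body has a good point. Otherwise there are $(1/i)$-thin bodies $P_i$ with no good point. Along a subsequence, the uniform probability measures $\lambda_i$ on $P_i$ converge weakly to a pancake $\lambda$. Let $z$ satisfy \eqref{center} for $\lambda$. Since $\rho$ is positive and continuous on $B$, for every $t\in T$ we have
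\begin{align*}
\liminf_{i\to\infty}\int_{B(z,t+\eta)}\rho\,d\lambda_i&\ge\int_{B(z,t)}\rho\,d\lambda\ge\int p_t\rho\,d\lambda\\
&>\lim_{i\to\infty}\int(p_t-\eta)\rho\,d\lambda_i.
\end{align*}
Thus $z$ is good for $P_i$ when $i$ is large, a contradiction.

The sets $\mathcal U_z$, together with the set $\mathcal V$ of bodies that are not $\delta$-thin, form an open cover of the metric space $\mathcal K(B)$. Assign the point $z$ to $\mathcal U_z$ and the origin to $\mathcal V$, and average these points using a locally finite partition of unity subordinate to the cover. We obtain a continuous map $\zeta:\mathcal K(B)\to\R^n$. If $P$ is $\delta$-thin, then $\zeta(P)$ is a convex combination of good points for $P$, and so it is good.

Apply Theorem \ref{Partition} to $F=f\circ\zeta$, and let $y$ be the common value of $F$ on the pieces. All the points $\zeta(P_i)$ lie in $f^{-1}(y)$. Summing \eqref{good} over the pieces gives
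\begin{equation}\label{approx}
\mu\big((f^{-1}(y))_{t+\eta}\big)\ge\int_B(p_t-\eta)\,d\mu,\qquad t\in T.
\end{equation}

Now take $\eta=1/i$, let $T$ increase to the set of positive rationals, and let $B$ increase to $\R^n$ (or keep $B=\supp\mu$ if the support is the unit ball). Denote the resulting values of $y$ by $y_i$. By \eqref{total} and \eqref{approx}, for every rational $t>0$,
$$\liminf_{i\to\infty}\mu\big((f^{-1}(y_i))_{t+1/i}\big)\ge\mu(L_t)>0.$$
Since $\mu$ is finite, the fibers $f^{-1}(y_i)$ meet a fixed ball for all large $i$. Hence $\{y_i\}$ is bounded, and we may assume that $y_i\to y$. By the continuity of $f$, a point that belongs to infinitely many of the sets $(f^{-1}(y_i))_{t+1/i}$ belongs to $(f^{-1}(y))_t$. This gives \eqref{waist} for rational $t$. Both sides of \eqref{waist} are right-continuous in $t$, so the criterion is proved.

\medskip

{\bf Step 2.} Let $n=2$, $k=1$, and let $\rho$ be the indicator of the unit disk. Define
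$$p_t(x)=\frac2\pi\arcsin\left(\min\left\{1,\frac{t}{\sqrt{1-|x|^2}}\right\}\right),$$
with $p_t=1$ on the unit circle. This function is continuous on the closed disk.

Consider a chord of length $2a$, parametrized by the signed distance $s\in[-a,a]$ from its midpoint, and let $p(s)$ be the restriction of $p_t$ to it. On the chord we have $1-|x|^2=a^2-s^2$, so $p$ is even and non-decreasing on $[0,a]$. Let $(\xi_1,\xi_2,\xi_3)$ be uniformly distributed on the sphere of radius $a$ in $\R^3$. Then $p(s)$ is the conditional probability of $|\xi_2|\le t$ given $\xi_1=s$. By Archimedes' theorem, each of $\xi_1$ and $\xi_2$ is uniform on $[-a,a]$. Therefore,
\begin{equation}\label{chord}
\int_{-a}^ap(s)\,ds=2\min\{t,a\}.
\end{equation}
If the chord is perpendicular to $L$, the right-hand side is the length of its intersection with $L_t$. Integrating over such chords gives \eqref{total}.

We turn to \eqref{center}. It is clear for a point mass. Any other pancake is supported on a segment $[\alpha,\beta]\subset[-a,a]$ of some chord and has a concave density $w$. Let $z=(\alpha+\beta)/2$ and $J=[z-t,z+t]$. We have to show that
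\begin{equation}\label{needle}
\int_\alpha^\beta(\one_J-p)\,w\,ds\ge0.
\end{equation}
If $J\supset[\alpha,\beta]$, this follows from $p\le1$. So assume that $t<(\beta-\alpha)/2$. Then $t<a$, and $\int_0^ap\,ds=t$ by \eqref{chord}.

Let $\ell$ be the affine function that agrees with $w$ at $z\pm t$. Both $w-\ell$ and $\one_J-p$ are non-negative on $J$ and non-positive on $[\alpha,\beta]\setminus J$. Hence it suffices to prove \eqref{needle} with $\ell$ in place of $w$. Since $\ell\ge w\ge0$ outside $J$, the function $\ell$ is a combination of $s-\alpha$ and $\beta-s$ with non-negative coefficients. The reflection $s\mapsto-s$ exchanges the roles of these two functions. It is thus enough to treat, for every segment $[\alpha,\beta]$, the function
$$\varphi(s)=\frac{s-\alpha}{\beta-\alpha}\,\one_{[\alpha,\beta]}(s).$$
We have $\int_J\varphi\,ds=t$. With $\psi(s)=\varphi(s)+\varphi(-s)$, the required inequality becomes
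\begin{equation}\label{psi}
\int_0^a\psi p\,ds\le t.
\end{equation}

Let $s>0$. If both $s$ and $-s$ lie in $[\alpha,\beta]$, then $\psi(s)=-2\alpha/(\beta-\alpha)$. Otherwise $\psi(s)\le1$. Consequently, if $\alpha+\beta\ge0$ or $\beta\le0$, then $\psi\le1$ on $(0,a]$, and \eqref{psi} holds.

It remains to consider $0<\beta<-\alpha$. In this case $\psi$ equals $-2\alpha/(\beta-\alpha)$ on $(0,\beta]$, equals $(-s-\alpha)/(\beta-\alpha)$ on $(\beta,-\alpha]$, and vanishes afterwards. So $\psi$ is non-increasing, while $p$ is non-decreasing. By Chebyshev's integral inequality,
$$\int_0^a\psi p\,ds\le\frac1a\int_0^a\psi\,ds\int_0^ap\,ds=\frac{\beta-\alpha}{2a}\,t\le t.$$
This proves \eqref{needle}. By Step 1, the disk has the waist property.

\medskip

{\bf Step 3.} Put $q(x)=e^{-3|x|^2/2}$. The density in (b) is
$$\rho(x)=e^{-|x|^2/2}\big(1+\varepsilon q(x)\big).$$
The Hessian of $\log(1+\varepsilon q)$ is $O(\varepsilon)$ uniformly on $\R^n$, so $\rho$ is log-concave for small $\varepsilon$. Define
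$$p_t=\frac{\Phi(t)+\varepsilon\Phi(2t)\,q}{1+\varepsilon q}.$$
The set $L_t$ carries the fraction $\Phi(t)$ of the measure $e^{-|x|^2/2}dx$ and the fraction $\Phi(2t)$ of the measure $e^{-2|x|^2}dx$. Hence \eqref{total} holds.

Given a pancake $\lambda$, let $\nu$ be the probability measure proportional to $e^{-|x|^2/2}\,d\lambda$, and set
$$G(z,t)=\nu(B(z,t))-\Phi(t),\qquad I(z,t)=\int\big(\one_{B(z,t)}-\Phi(2t)\big)q\,d\nu.$$
Condition \eqref{center} reads $G(z,t)+\varepsilon I(z,t)\ge0$. Thus (b) will follow once we find, for every pancake, a point $z$ with
\begin{equation}\label{goal}
G(z,t)\ge0\quad\mbox{and}\quad I(z,t)\ge-C\,G(z,t)\qquad\mbox{for all }t>0.
\end{equation}
A sufficient condition for \eqref{goal} is
\begin{equation}\label{strong}
G(z,t)\ge c\,\Theta(t)\qquad\mbox{for all }t>0.
\end{equation}
Indeed, since $0\le q\le1$, condition \eqref{strong} implies
$$I(z,t)\ge-\Phi(2t)\big(1-\nu(B(z,t))\big)\ge-2^k\Theta(t).$$

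Let $j\le k$ be the dimension of $\supp\lambda$. Identify its affine hull isometrically with $\R^j$, placing the origin at the point closest to $0\in\R^n$. In these coordinates,
$$q(u)=q_0e^{-3|u|^2/2}\quad\mbox{with }0<q_0\le1,\qquad d\nu=w\,d\gamma_j,$$
where $w^{1/(n-j)}$ is concave on its compact support. We take $w$ upper semicontinuous, so that $w(u)e^{-|u|^2/2}$ attains its maximum at a point $u_0$. Put
\begin{equation}\label{g}
g(v)=\frac{w(u_0+v)}{w(u_0)}\,e^{-\langle u_0,v\rangle},\qquad D=\int(1-g)\,d\gamma_j.
\end{equation}
The function $g$ is log-concave, $g(0)=1$, and $g(v)\le e^{|v|^2/2}$ by the choice of $u_0$. Hence $g(v)\le g(sv)^{1/s}\le e^{s|v|^2/2}$ for $0<s<1$. Letting $s\to0$, we get $g\le1$. It follows that $g$ is non-increasing along each ray from the origin.

In the variable $v=u-u_0$, the measure $\nu$ equals $(1-D)^{-1}g\,d\gamma_j$. The law of $|v|$ under $\nu$ therefore has a non-increasing density with respect to its law under $\gamma_j$, and so
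$$\nu(B(u_0,t))\ge\Phi_j(t).$$
If $j<k$, this gives $G(u_0,t)\ge\Phi_{k-1}(t)-\Phi(t)$. The ratio $(\Phi_{k-1}-\Phi)/\Theta$ is positive and continuous on $(0,\infty)$, tends to $\infty$ as $t\to0$, and tends to $1$ as $t\to\infty$. So \eqref{strong} holds in this case, and from now on $j=k$.

\medskip

{\bf Step 4.} Let $g:\R^k\to[0,1]$ be any log-concave function such that $g(0)=1$ and $g\ge1/2$ on $B(0,1)$. We show that
\begin{equation}\label{gain}
\int\big(\one_{B(0,t)}-\Phi(t)\big)g\,d\gamma_k\ge c\,\Theta(t)\int(1-g)\,d\gamma_k\qquad\mbox{for all }t>0.
\end{equation}

Fix a unit vector $\omega$, and let $h(r)=1-g(r\omega)$. This function is non-decreasing. By log-concavity and the bound $h(1)\le1/2$, for $0\le r\le1$ we have
$$h(r)\le-\log g(r\omega)\le-r\log g(\omega)\le2r\,h(1).$$
In particular, $h(0+)=0$ and $h(1/4)\le h(1)-h(1/4)$.

Let $R$ be a random variable with distribution function $\Phi$, and set
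$$H=\int_{[1/4,\infty)}(1-\Phi(s))\,dh(s).$$
Then $H\ge(1-\Phi(1))\big(h(1)-h(1/4)\big)\ge(1-\Phi(1))\,h(1/4)$. Therefore,
$$\E\,h(R)=\int_0^\infty(1-\Phi(s))\,dh(s)\le h(1/4)+H\le CH.$$
On the other hand, for $s,t>0$,
$$\E\Big[\big(\Phi(t)-\one_{\{R\le t\}}\big)\one_{\{R>s\}}\Big]=\Phi(\min\{s,t\})\big(1-\Phi(\max\{s,t\})\big)\ge\Theta(s)\Theta(t).$$
Integrating with respect to $dh(s)$, we obtain
\begin{align*}
\E\Big[\big(\one_{\{R\le t\}}-\Phi(t)\big)g(R\omega)\Big]&=\E\Big[\big(\Phi(t)-\one_{\{R\le t\}}\big)h(R)\Big]\\
&\ge\Theta(t)\,\Phi(1/4)\,H\ge c\,\Theta(t)\,\E\,h(R).
\end{align*}
Averaging over $\omega$ gives \eqref{gain}.

\medskip

{\bf Step 5.} Let $g$ and $D$ be as in \eqref{g}, and suppose that
$$D<D_0:=\frac1{56n}.$$
We prove \eqref{goal} with $z=u_0$.

First we estimate $g$ pointwise. If $g(v)<1$, then the non-empty convex set $\{g>g(v)\}$ does not contain $v$. So $g\le g(v)$ on an open half-space with $v$ on its boundary. The Gaussian measure of this half-space is at least
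$$\gamma_1\big([|v|,\infty)\big)\ge(2\pi)^{-1/2}e^{-(|v|+1)^2/2}\ge\tfrac17e^{-|v|^2}.$$
Hence
\begin{equation}\label{pointwise}
1-g(v)\le7De^{|v|^2}\qquad\mbox{for all }v\in\R^k.
\end{equation}
In particular, $g\ge1/2$ on $B(0,1)$, and \eqref{gain} yields
\begin{equation}\label{smallgain}
G(u_0,t)\ge cD\,\Theta(t).
\end{equation}

Next we estimate $|u_0|$, assuming that $u_0\ne0$. Let $d=n-k$, and write $\tau=\langle u_0,v\rangle$. The function $W=(w/w(u_0))^{1/d}$ is concave on its support, and $g\le1$ means that $W(u_0+sv)\le e^{s\tau/d}$. If $u_0+v$ is in the support, then
$$W(u_0+v)-1\le\frac{W(u_0+sv)-1}{s}\le\frac{e^{s\tau/d}-1}{s},\qquad0<s<1.$$
Letting $s\to0$, we see that
$$g(v)\le(1+\tau/d)^de^{-\tau}\qquad\mbox{whenever }\tau\ge0.$$
The right-hand side decreases in $\tau$, and for $0\le\tau\le1$ it is at most $e^{-\tau^2/(4d)}\le1-\tau^2/(8d)$. The half-space $\{v:\tau\ge|u_0|\}$ has Gaussian measure $\gamma_1([1,\infty))>1/7$. Thus $D\ge\min\{|u_0|^2,1\}/(56d)$, and so
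\begin{equation}\label{mode}
|u_0|^2\le56nD<1.
\end{equation}

Now let $\chi=\one_{B(0,t)}-\Phi(2t)$. Then
$$I(u_0,t)=\frac{q_0e^{-3|u_0|^2/2}}{1-D}\int\chi(v)\,g(v)e^{-3\tau}\,e^{-3|v|^2/2}\,d\gamma_k(v).$$
The function $\chi$ is even and has zero integral with respect to $e^{-3|v|^2/2}d\gamma_k$. We may therefore subtract $1-3\tau$ from $g(v)e^{-3\tau}$ without changing the integral. By \eqref{pointwise} and \eqref{mode},
$$\big|g(v)e^{-3\tau}-1+3\tau\big|\le\Big(1-g(v)+\tfrac92\tau^2\Big)e^{3|\tau|}\le CDe^{3|v|^2/2}.$$
It follows that
\begin{align*}
|I(u_0,t)|&\le CD\int|\chi|\,d\gamma_k\\
&=CD\Big(\Phi(t)\big(1-\Phi(2t)\big)+\Phi(2t)\big(1-\Phi(t)\big)\Big)\le CD\,\Theta(t).
\end{align*}
Comparing this with \eqref{smallgain}, we get \eqref{goal}.

\medskip

{\bf Step 6.} Suppose now that $D\ge D_0$. The point $u_0$ may give no gain at all; this happens in the limiting case where $g$ is the indicator of a convex cone. We find another point that satisfies \eqref{strong}, using the heat flow contraction of Kim and Milman \cite{KM}.

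Let $X$ and $Y$ be independent random vectors in $\R^k$ with laws $\nu$ and $\gamma_k$. For $s>0$, let $\nu_s$ be the law of $e^{-s}X+\sqrt{1-e^{-2s}}\,Y$. Then $d\nu_s=w_s\,d\gamma_k$, where
$$w_s(u)=\E\,w\big(e^{-s}u+\sqrt{1-e^{-2s}}\,Y\big)$$
is smooth, positive and log-concave. The Lebesgue density of $\nu_s$ is a convolution with a Gaussian of variance $1-e^{-2s}$, so the Hessian of its logarithm is at least $-(1-e^{-2s})^{-1}\mathrm{Id}$. Hence
\begin{equation}\label{hess}
-\frac{e^{-2s}}{1-e^{-2s}}\,\mathrm{Id}\le\nabla^2\log w_s\le0.
\end{equation}

Choose $s_*$ with $e^{-2s_*}=1/2$, and put $\nu_*=\nu_{s_*}$. Define $u_*$, $g_*$ and $D_*$ from $w_{s_*}$ in the same way as $u_0$, $g$ and $D$ were defined from $w$. As in Step 3, $g_*\le g_*(0)=1$. By \eqref{hess}, $g_*(v)\ge e^{-|v|^2/2}$, which exceeds $1/2$ on $B(0,1)$. Thus \eqref{gain} gives
\begin{equation}\label{smoothgain}
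\nu_*(B(u_*,t))\ge\Phi(t)+cD_*\Theta(t)\qquad\mbox{for all }t>0.
\end{equation}

We claim that $D_*\ge c$. If not, there is a sequence of measures $\nu$ with $D\ge D_0$ and $D_*\to0$. The maximum of the Lebesgue density of $\nu$ equals $(2\pi)^{-k/2}(1-D)^{-1}$, and similarly for $\nu_*$. So translating $\nu$ changes neither $D$ nor $D_*$, and we may assume that $u_*=0$. Then $\nu_*\to\gamma_k$ in total variation. The characteristic functions satisfy
$$\widehat\nu(\xi)=e^{|\xi|^2/2}\,\widehat{\nu_*}(\sqrt2\,\xi),$$
and therefore $\nu\to\gamma_k$ weakly. The densities of the measures $\nu$ are log-concave, so they converge uniformly. Their maxima then tend to $(2\pi)^{-k/2}$, which means that $D\to0$. This contradiction proves the claim.

It remains to pass from $\nu_*$ to $\nu$. The measures $\nu_s$ solve the continuity equation
$$\partial_s\nu_s=\operatorname{div}(\nu_s\nabla\log w_s).$$
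By \eqref{hess}, the field $-\nabla\log w_s$ is globally Lipschitz, uniformly for $s$ bounded away from zero. Hence the measures $\nu_s$ are transported by the flow of the equation $u'(s)=-\nabla\log w_s(u(s))$. Since $\log w_s$ is concave, the distance between two trajectories is non-decreasing in $s$. Running the flow backwards, we obtain for each $0<s<s_*$ a $1$-Lipschitz map that sends $\nu_*$ to $\nu_s$. Let $z_s$ be the image of $u_*$ under this map. By \eqref{smoothgain} and the claim,
$$\nu_s(B(z_s,t))\ge\Phi(t)+c\,\Theta(t)\qquad\mbox{for all }t>0.$$
As $s\to0$, the measures $\nu_s$ converge weakly to $\nu$. By tightness, the points $z_s$ stay bounded. Let $z$ be a limit point. For every $\eta>0$ we get $\nu(B(z,t+\eta))\ge\Phi(t)+c\,\Theta(t)$, and letting $\eta\to0$ gives \eqref{strong}.

We have now verified \eqref{goal} for all pancakes, with a constant that depends only on $n$ and $k$. By Step 1, part (b) holds for a sufficiently small $\varepsilon_n$.

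\medskip

{\bf Step 7.} Let $\mu$ be as in (c), normalized to be a probability measure, and let $X=(X',X'')\in\R^d\times\R^k$ have law $\mu$. Inequality \eqref{waist} says that $\dist(X,f^{-1}(y))$ is stochastically dominated by $|X''|$.

We first show that the moments are finite. Write $X=R\theta$, where $R=|X|$, and $\theta$ is uniform on the unit sphere and independent of $R$. Then $|X''|=UR$, where $U=|\theta''|<1$ almost surely. Take $f(x)=(|x|,0,\ldots,0)$. A fiber satisfying \eqref{waist} is non-empty, so it is a sphere of some radius $r\ge0$. Hence $R$ is stochastically dominated by $r+UR$. Let $U_1,U_2,\ldots$ be copies of $U$, independent of each other and of $R$. By iteration, $R$ is stochastically dominated by
$$r(1+U_1+\dots+U_1\cdots U_{i-1})+U_1\cdots U_iR$$
for every $i$. The last term tends to zero almost surely. Therefore $\|R\|_p\le r/(1-\|U\|_p)<\infty$ for all $1\le p<\infty$.

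Next, let $e_k$ be the last basis vector of $\R^k$. For $0<\eta<1$, consider the map
$$f_\eta(x)=x''-\eta|x'|e_k.$$
Let $y=\eta b_\eta$ be a value for which \eqref{waist} holds, and put $V_\eta=|X'|e_k+b_\eta$. The first $k-1$ components of $f_\eta$ are coordinate functions. The last one depends only on the remaining coordinates and is $\sqrt{1+\eta^2}$-Lipschitz. Consequently,
$$\dist\big(X,f_\eta^{-1}(y)\big)^2\ge Q_\eta:=|X''-\eta V_\eta|^2-\frac{\eta^2}{1+\eta^2}\langle X''-\eta V_\eta,e_k\rangle^2.$$
Note that $Q_\eta\ge|X''-\eta V_\eta|^2/(1+\eta^2)\ge0$. With $Z=|X''|^2$, stochastic domination gives
\begin{equation}\label{moments}
\E\,Q_\eta^m\le\E\,Z^m,\qquad m=1,2,\ldots.
\end{equation}

Given $X'$ and $Z$, the direction of $X''$ is uniformly distributed. So \eqref{moments} with $m=1$ implies $\E Z+\eta^2\,\E|V_\eta|^2\le(1+\eta^2)\,\E Z$. Thus $\E|V_\eta|^2\le\E Z$, and the vectors $b_\eta$ are bounded. Choose a sequence $\eta\to0$ along which $b_\eta\to b$, and put $V=|X'|e_k+b$. The vector $b$ does not depend on $m$.

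We have
$$Q_\eta=Z-2\eta\langle X'',V_\eta\rangle+\eta^2\big(|V_\eta|^2-\langle X'',e_k\rangle^2\big)+O\big(\eta^3(1+|X|^2)\big).$$
Raise this to the power $m$ and average over the direction of $X''$. The term linear in $\eta$ vanishes, while $\langle X'',V_\eta\rangle^2$ and $\langle X'',e_k\rangle^2$ become $Z|V_\eta|^2/k$ and $Z/k$. Since all moments are finite, for each fixed $m$ we obtain
$$\E\,Q_\eta^m=\E\,Z^m+\frac{m\eta^2}{k}\,\E\Big[Z^{m-1}\big((k+2m-2)|V_\eta|^2-Z\big)\Big]+O(\eta^3).$$
In view of \eqref{moments}, this yields
\begin{equation}\label{secondvar}
(k+2m-2)\,\E\big[Z^{m-1}|V|^2\big]\le\E\,Z^m.
\end{equation}

Let $Y$ be a standard Gaussian vector in $\R^n$, and let $a_m=\E|X|^{2m}/\E|Y|^{2m}$, so that $s_m^2=a_m/a_{m-1}$. By radial symmetry, $\E P(X)=a_m\E P(Y)$ for every homogeneous polynomial $P$ of degree $2m$. Hence
$$\E\,Z^m=(k+2m-2)\,s_m^2\,\E\,Z^{m-1},\qquad\E\big[Z^{m-1}|X'|^2\big]=d\,s_m^2\,\E\,Z^{m-1}.$$
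Consider the $L^2$-norm with respect to the probability measure $Z^{m-1}d\mu/\E Z^{m-1}$. The norm of $|X'|e_k$ equals $\sqrt d\,s_m$, and by \eqref{secondvar} the norm of $V=|X'|e_k+b$ is at most $s_m$. The triangle inequality gives
$$(\sqrt d-1)\,s_m\le|b|\le(\sqrt d+1)\,s_m\qquad\mbox{for all }m\ge1,$$
which proves (c).

Finally, for the uniform measure on the unit ball we have $s_m^2=1/(n+2m)\to0$. By (c), this measure does not have the waist property when $k=1$ and $n\ge3$. For $2\le k<n$ it does not have the property by \cite[Theorem 3.2]{AK3}, quoted in the introduction. Together with Step 2, this proves (a).
\qed

\end{document}
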